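# The sharp rate of universality of the geodesic tree in exponential last passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Busani and Ferrari showed that point-to-point and stationary geodesics agree in a small cylinder around $(N,N)$ with high probability. They determined the failure probability up to a logarithmic factor, for a restricted range of cylinders. We determine it up to constants. For a source region of width $RN^{2/3}$ and a cylinder of width $\delta N^{2/3}$ and length $\tau N$, it is of order $\min\{1,R(\delta^{1/2}+\tau^{1/3})\}$, uniformly down to the lattice scale. This follows from a two-scale law: geodesics between regions of transversal sizes $a$ and $b$ at distance $N$ fail to coalesce with probability of order $\min\{1,(a\sqrt b+b\sqrt a)/N\}$.

## 1. Introduction

Let $(\omega_z)_{z\in\mathbb Z^2}$ be i.i.d. Exp(1). Let $G(z,z')$ be the maximal weight of an up-right path from $z$ to $z'$, endpoints included, with $G=-\infty$ if there is no such path. Write
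$$\langle z\rangle=z_1+z_2,\qquad d(z)=z_1-z_2 .$$
A *source* $\sigma$ is one of the following.

- A lattice point, with $G_\sigma(z)=G(\sigma,z)$.
- The stationary model of density $1/2$, denoted $\star$. Paths start at the origin, which has weight $0$. The two positive axes carry independent Exp(1/2) weights.
- An initial condition $h:\mathbb Z\to\mathbb R\cup\{-\infty\}$ with $h(0)=0$, and $G_h(z)=\max_k\,[h(k)+G((k,-k),z)-\omega_{(k,-k)}]$.

The geodesic from $\sigma$ to $q$ is $\pi_{\sigma,q}$. It is a.s. unique, except possibly for its first vertex in the third case. For an initial condition put
$$\Lambda(h)=\max\Big\{1,\ \sup_k \frac{h(k)}{N^{1/3}+|k|N^{-1/3}}\Big\}.$$
Throughout, $C,c$ are positive absolute constants, $\asymp$ means equality up to such constants, and $N$ exceeds an absolute constant.

The cylinder and source region of [BF] are
$$\mathcal C^{\delta,\tau}=\{z: 2(1-\tau)N\le\langle z\rangle\le 2N,\ |d(z)|\le\delta N^{2/3}\},$$
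$$\mathcal R^{R}=\{z\in\mathbb Z_{\ge0}^2:\langle z\rangle\le N/2,\ |d(z)|\le RN^{2/3}\}.$$
(We include the points on the axes. Our lower bounds do not use them.) Two paths *disagree* if their vertices in $\{\langle z\rangle\ge2(1-\tau)N\}$ differ. Set
$$P_N(R,\delta,\tau)=\mathbb P\big(\pi_{\star,q}\text{ and }\pi_{\sigma,q}\text{ disagree for some }\sigma\in\mathcal R^R,\ q\in\mathcal C^{\delta,\tau}\big).$$

### Previous results

Balázs, Busani and Seppäläinen [BBS] proved local stationarity in a square of side $\delta N^{2/3}$ with error $C\delta^{3/8}$. They also bounded the probability of coalescence within distance $\tau N$ of a common endpoint by $C\tau^{2/9}$.

Busani and Ferrari [BF] obtained, for fixed small $\delta$ and large $N$,
$$c\,\delta^{1/2}\le P_N\big(\tfrac18\log\delta^{-1},\delta,\tau\big)\le C\delta^{1/2}\log\delta^{-1},\qquad \tau\le\delta^{3/2}/(\log\delta^{-1})^3. \tag{1}$$

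For two intervals of scaled length $\varepsilon$, Hammond [H] bounded the probability of two disjoint geodesics in Brownian LPP by $\varepsilon^{3/2-o(1)}$. In the directed landscape, Ganguly and Zhang [GZ] give the bound $Cl\varepsilon^{1/2}e^{C|\log\varepsilon|^{5/6}}$ for intervals of lengths $l\ge1$ and $\varepsilon$. Dauvergne and Syed [DS, Theorem 1.5] recently proved the lower bound $c\,\varepsilon^{3/2}$ there for two intervals of length $\varepsilon$, and its analogue for $k$ geodesics. To my knowledge, all previous upper bounds for these events lose an unbounded factor.

### New results

**Theorem 1.** Let $1\le R\le N^{1/3}/100$, $\ 4N^{-2/3}\le\delta\le1$ and $0<\tau\le1/2$.

(a) $P_N(R,\delta,\tau)\le CR(\delta^{1/2}+\tau^{1/3})$.

(b) If $\tau N\ge\delta N^{2/3}$, then $P_N(R,\delta,\tau)\ge c\min\{1,R(\delta^{1/2}+\tau^{1/3})\}$.

(c) Let $h,h'$ be random initial conditions independent of $\omega$. The probability that $\pi_{h,q}$ and $\pi_{h',q}$ disagree for some $q\in\mathcal C^{\delta,\tau}$ is at most $C\,\mathbb E[\Lambda(h)+\Lambda(h')]\,(\delta^{1/2}+\tau^{1/3})$.

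This closes the gap in (1). The probability there has order $\delta^{1/2}\log\delta^{-1}$, and this remains true up to the natural length $\tau=\delta^{3/2}$. The logarithm comes only from the width of the source region, and it disappears for fixed $R$. For longer cylinders the exponent is $1/3$. All parameters may depend on $N$. In (c), $\mathbb E\Lambda$ is bounded in $N$ for the flat, stationary and interpolating initial conditions of [BF], by Doob's inequality on dyadic blocks.

Theorem 1 follows from a result in which the source may also be small. Put
$$p_N(a,b)=\frac{a\sqrt b+b\sqrt a}{N}.$$

**Theorem 2.** Let $1\le a,w\le N/20$ and $1\le\ell\le N/2$ be integers. Put $b=\max\{w,\lceil\ell^{2/3}\rceil\}$ and
$$A=\{z:|d(z)|\le a,\ |z_2|\le\min(a^{3/2},N/3)\},\qquad B=\{z:|d(z)|\le w,\ N-\ell<z_2\le N\}.$$

(i) With probability at least $1-Cp_N(a,b)$, the following holds for all $\sigma,\sigma'\in A$: the function $G_\sigma-G_{\sigma'}$ is constant on $B$, and for every $q\in B$ the geodesics $\pi_{\sigma,q},\pi_{\sigma',q}$ coincide above row $N-\ell$. If $a\ge N^{2/3}$, the source $\star$ may be added to $A$. So may any one deterministic $h$ with $a\ge\Lambda(h)N^{2/3}$.

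(ii) With probability at least $c\min\{1,p_N(a,w)\}$, there are $\sigma,\sigma'\in A$ in row $0$ and $q\in B$ in row $N$ such that $\pi_{\sigma,q}$ and $\pi_{\sigma',q}$ have different last steps.

(iii) Suppose $\ell^{2/3}\le a$ and let $q=(N,N)$. With probability at least $c\min\{1,a\ell^{1/3}/N\}$, there are $\sigma,\sigma'\in A$ in row $0$ and a vertex $z$ with $z_2>N-\ell$ and $z_1\ge N-C\ell$ that lies on exactly one of $\pi_{\sigma,q},\pi_{\sigma',q}$.

Thus (i) is sharp whenever $\ell^{2/3}\le\max(a,w)$.

**Theorem 3.** For integers $1\le a,b\le N/20$, the geodesics from $(-a,0)$ to $(N-b,N)$ and from $(a,0)$ to $(N+b,N)$ are disjoint with probability $\asymp\min\{1,p_N(a,b)\}$. For the Airy sheet $\mathcal S$ and all real $a,b>0$,
$$\mathbb P\big(\mathcal S(-a,-b)+\mathcal S(a,b)>\mathcal S(-a,b)+\mathcal S(a,-b)\big)\asymp\min\{1,a\sqrt b+b\sqrt a\}.$$

The exponents $3/2$ of [H] and $1/2$ of [BF], related heuristically in [BF], are therefore two cases of one formula. For the Airy sheet with $a=b$, the lower bound is that of [DS].

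### Method

The proof in [BF] sandwiches geodesics between two stationary models and adds the probability that the sandwich fails. This costs a logarithm. We instead prove regularity *conditionally on the rare event*.

As in [H], disjointness forces a small gap between the top two RSK lines; see also [DZ, DP]. We control these lines given an arbitrarily small gap. The argument combines Gibbs resampling in the style of [CH, DV1] with log-concavity. For other uses of log-concavity of eigenvalue laws see [Jn].

## 2. Tools

Fix a number of rows $n$, taken large unless stated otherwise. Let $F(i,j)=G((i,1),(j,n))$. Let $F_2(i,i';j,j')$ be the maximal weight of two disjoint paths from $(i,1),(i',1)$ to $(j,n),(j',n)$.

For $k\le j\wedge n$, let $S_k(j)=\lambda_1(j)+\dots+\lambda_k(j)$ be the maximal weight of $k$ disjoint paths from $(1,1),\dots,(k,1)$ to $(j-k+1,n),\dots,(j,n)$. Set $\lambda_k(j)=0$ for larger $k$. Define
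$$\gamma(j)=(\sqrt j+\sqrt n)^2=2j+2n-(\sqrt j-\sqrt n)^2,\qquad \bar S_k(j)=S_k(j)-k\gamma(j),$$
$$\Delta(j)=\lambda_1(j)-\lambda_2(j)=2\bar S_1(j)-\bar S_2(j),\qquad T(j)=\lambda_1(j-1)-\lambda_2(j).$$

We use the following known facts.

**(F1) RSK** [J, DW]. The array $(\lambda_k(j))_{j\le M,\,k\le j\wedge n}$ has density proportional to
$$\prod_{k<l\le M\wedge n}(\lambda_k(M)-\lambda_l(M))\prod_{k\le M\wedge n}\lambda_k(M)^{(n-M)_+}e^{-\lambda_k(M)}$$
on the cone $0\le\lambda_{k+1}(j)\le\lambda_k(j-1)\le\lambda_k(j)$. In particular its law is log-concave.

**(F2) Wishart matrices** [J, DW]. The process $\lambda(\cdot)$ has the law of the eigenvalues of $\Xi_j\Xi_j^*$, where $\Xi_j$ consists of the first $j$ columns of an $n\times\infty$ standard complex Gaussian matrix. The nonzero part of $\lambda(m)$ has density proportional to $\prod_{k<l}(\lambda_k-\lambda_l)^2\prod_k\lambda_k^{|m-n|}e^{-\lambda_k}$. If the weights in row $i$ are multiplied by $t_i>0$, the law of $F(1,m)$ is symmetric in $t_1,\dots,t_n$.

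**(F3) Soft edge** [So]. If $m/n$ converges in $(0,\infty)$, then $n^{-1/3}(\lambda_k(m)-\gamma(m))_{k=1,2}$ converges in law to a positive multiple of the top two Airy points. These are a.s. distinct.

**(F4) Upper tail** [AS, Proposition 6.33]. For all $m,n\ge1$ and $t>0$, we have $\mathbb P(\sqrt{\lambda_1(m)}>\sqrt m+\sqrt n+t)\le e^{-t^2}$.

**(F5) Transversal fluctuations** (a weak form of [BF, Theorem 4.3]). The geodesic from $(1,1)$ to $(L,L)$ has a vertex with $|d(z)|\ge vL^{2/3}$ with probability at most $Ce^{-cv}$.

**(F6) Stationary models** [BCS, Se]. The stationary model $G^\rho$ can be realised by boundary weights on the axes. It can also be realised by a random-walk initial condition whose steps are differences of independent $\mathrm{Exp}(1-\rho)$ and $\mathrm{Exp}(\rho)$ variables. In the quadrant its increments are i.i.d. $\mathrm{Exp}(1-\rho)$ along each row and i.i.d. $\mathrm{Exp}(\rho)$ along each column. For $\rho\in[1/4,3/4]$,
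$$\operatorname{Var}G^\rho(z)\le C\big(z_2^{2/3}+|z_1-z_2(1-\rho)^2/\rho^2|\big).$$

**(F7) Log-concavity** [P, B]. Log-concavity is preserved by affine maps and by conditioning on convex sets. Borell's lemma says that if $Y$ is log-concave, $\|\cdot\|$ is a seminorm and $\mathbb P(\|Y\|\le r)\ge2/3$, then $\mathbb P(\|Y\|\ge Kr)\le Ce^{-cK}$ for all $K\ge0$.

**(F8) FKG** [KR]. Under the uniform measure on a polytope closed under coordinatewise maximum and minimum, increasing events are positively correlated.

By (F3), a subsequence argument and Borell's lemma, for $n/10\le j\le10n$ and $k=1,2$,
$$\mathbb P(|\bar S_k(j)|\ge Kn^{1/3})\le Ce^{-cK},\qquad \operatorname{median}\Delta(j)\asymp n^{1/3}. \tag{2}$$

## 3. The top two lines given a small gap

Put $\varpi(r)=\min\{1,r^3/n\}$.

**Lemma 4.** Let $n/10\le m\le10n$, and let $\zeta=(\frac{\lambda_1+\lambda_2}2,\lambda_3,\dots,\lambda_{m\wedge n})$, evaluated at time $m$.

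(a) $\mathbb P(\Delta(m)\le r)\asymp\varpi(r)$ for all $r>0$.

(b) For $0<r\le r'$, the laws of $\zeta$ given $\Delta(m)\le r$ and given $\Delta(m)\le r'$ are within $Cr'n^{-1/3}$ in total variation.

*Proof.* By (F2), the density of $(\Delta,\zeta)$ is $r^2\psi(r,\zeta)$, where $\psi$ is the eigenvalue density without the factor $(\lambda_1-\lambda_2)^2$. The same formula defines $\psi$ on the convex set $\{\lambda_1\wedge\lambda_2>\lambda_3>\dots>0\}$. Extend it by zero outside this set. Then $\psi$ is log-concave and even in $r$, so it is nonincreasing in $|r|$ for each $\zeta$.

The marginal $\varphi(r)=\int\psi(r,\zeta)\,d\zeta$ is positive, even and log-concave. Define $r_*>0$ by $\varphi(r_*)=\varphi(0)/e$. Then $\varphi(r)\ge\varphi(0)e^{-r/r_*}$ on $[0,r_*]$, and the reverse inequality holds on $[r_*,\infty)$.

Since $\int_0^\infty r^2\varphi(r)\,dr=1$, we get $\varphi(0)\asymp r_*^{-3}$. Hence $\mathbb P(\Delta\le r)\asymp\min\{1,(r/r_*)^3\}$, and the median of $\Delta$ is $\asymp r_*$. By (2), $r_*\asymp n^{1/3}$, which proves (a).

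For $r\le r_*$, the probability densities $\psi(r,\cdot)/\varphi(r)$ and $\psi(0,\cdot)/\varphi(0)$ both dominate $\psi(r,\cdot)/\varphi(0)$. Their distance is therefore at most $1-\varphi(r)/\varphi(0)\le r/r_*$. Averaging over the gap gives (b), which is trivial if $r'>r_*$. ∎

**Lemma 5.** Let $n/4\le i<j\le3n$, $t=j-i$, $k\in\{1,2\}$, $r\ge\sqrt t$ and $K\ge0$. Then
$$\mathbb P\big(\Delta(i)\le r,\ \Delta(j)\le r,\ |\bar S_k(j)-\bar S_k(i)|\ge K\sqrt t\big)\le Ce^{-c\sqrt K}\varpi(r).$$

*Proof.* By Lemma 4 we may assume $K$ is large. If $t^{3/2}>n/10$, then $\varpi(r)\ge1/10$ and (2) suffices. Otherwise put $L=\lceil n/(10\sqrt t)\rceil\ge t$. We first treat the event
$$\mathcal D=\{\bar S_k(j)-\bar S_k(i)\le-K\sqrt t\}.$$

Condition on the whole array except the top $k$ lines at times strictly between $i$ and $i+L$. This fixes $\Delta(i)$ and the slope $\theta=(S_k(i+L)-S_k(i))/L$. Let $\nu$ be the uniform measure on $k$ interlacing lines with the given endpoints.

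By (F1), the conditional law is $\nu$ conditioned on the increasing event that $\lambda_k(l)\ge\lambda_{k+1}(l+1)$ at all resampled times $l$. The event $\mathcal D$ is decreasing. By (F8), its conditional probability is at most $\nu(\mathcal D)$.

Under $\nu$, the $L$ increments of $S_k$ are exchangeable. To see this for $k=2$, fix all times other than $l$. The constraints are
$$\lambda_1(l)\in[\lambda_1(l-1)\vee\lambda_2(l+1),\ \lambda_1(l+1)],\qquad \lambda_2(l)\in[\lambda_2(l-1),\ \lambda_1(l-1)\wedge\lambda_2(l+1)].$$
Reflect both coordinates in their intervals (the Bender–Knuth involution). This preserves $\nu$ and sends $S_2(l)$ to $S_2(l-1)+S_2(l+1)-S_2(l)$. So it swaps two adjacent increments. For $k=1$, reflect in $[\lambda_1(l-1),\lambda_1(l+1)]$.

Each increment is nonnegative and log-concave with mean $\theta$. By Markov's inequality and Borell's lemma, its variance is at most $C\theta^2$. Exchangeable variables with a fixed sum are nonpositively correlated. So $S_k(j)-S_k(i)$ has mean $t\theta$ and variance at most $Ct\theta^2$ under $\nu$. Borell's lemma now gives
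$$\nu\big(|S_k(j)-S_k(i)-t\theta|\ge u\theta\sqrt t\big)\le Ce^{-cu}. \tag{3}$$

Let $\theta_0=k(\gamma(j)-\gamma(i))/t\le C$. If $|\theta-\theta_0|\le\sqrt{K/t}$, then $\theta\le C\sqrt K$, and (3) yields $\nu(\mathcal D)\le Ce^{-c\sqrt K}$. This case contributes at most $Ce^{-c\sqrt K}\,\mathbb P(\Delta(i)\le r)$.

In the relevant range $|\gamma''|\le C/n$, so
$$|\theta-\theta_0|\le Ct^{-1/2}+\big(|\bar S_k(i)|+|\bar S_k(i+L)|\big)/L.$$
By (2), the case $|\theta-\theta_0|>\sqrt{K/t}$ therefore has probability at most
$$C\exp\big(-c\sqrt K\,n^{2/3}/t\big)\le Ce^{-c\sqrt K}\,t^{3/2}/n\le Ce^{-c\sqrt K}\varpi(r).$$

For the event $\{\bar S_k(j)-\bar S_k(i)\ge K\sqrt t\}$, resample between times $j-L$ and $j$ instead. Now $S_k(j)$ and $\Delta(j)$ are fixed, and the event is again decreasing. The same argument applies. ∎

For $n/2\le m\le2n$ and integers $1\le s\le n/4$, let
$$X_s=\max_{k=1,2}\ \max_{i,j\in[m-s,m+s]}|\bar S_k(i)-\bar S_k(j)|.$$

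**Proposition 6.** For all $r\in(0,\infty]$ and $K\ge0$,
$$\mathbb P\big(X_s\ge K\sqrt s\ \big|\ \Delta(m)\le r\big)\le Ce^{-cK}.$$

*Proof.* The conditioned array is log-concave, and $X_s$ is a seminorm of an affine image of it. By Borell's lemma it suffices to find an absolute $K$ for which the probability is at most $1/3$.

Let $r_0=\eta\min\{\sqrt s,n^{1/3}\}$. Choose the constant $\eta\le1$ so that the bound in Lemma 4(b) is at most $1/10$ for $r'=r_0$.

*Case $r\ge r_0$.* Let $U\ge1$, and suppose $\Delta(m)\le r$ and $U\sqrt s\le X_s<2U\sqrt s$. Then $\Delta\le r+6U\sqrt s$ throughout the window $[m-s,m+s]$.

Every subinterval of the window splits into dyadic intervals, with at most two of each length. So some dyadic interval, of length $t\le 2s$ say, carries an increment of $\bar S_1$ or $\bar S_2$ of absolute value at least $cU\sqrt s\,(t/s)^{1/4}$. By Lemma 5, the probability of all this is at most
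$$\sum_{\text{dyadic }t\le2s}\frac{Cs}{t}\exp\big(-c\sqrt U(s/t)^{1/8}\big)\,\varpi(r+6U\sqrt s)\le CU^3e^{-c\sqrt U}\varpi(r).$$
The last step uses $r\ge r_0$. Sum over dyadic $U$ and use Lemma 4(a). This gives an absolute $K_0$ with $\mathbb P(X_s\ge K_0\sqrt s\mid\Delta(m)\le r)\le1/10$.

*Case $r<r_0$.* By Lemma 4(b), we can couple $\lambda(m)$ given $\Delta\le r$ and $\lambda'(m)$ given $\Delta\le r_0$ so that $\zeta=\zeta'$ with probability at least $9/10$. On that event $\|\lambda(m)-\lambda'(m)\|_\infty\le r_0/2$.

Extend the coupling using (F2). Give $\Xi_m$ and $\Xi'_m$ the same Haar-distributed singular vectors, and use the same later columns. For $j\le m$, the matrix $\Xi_j^*\Xi_j$ is a corner of $\Xi_m^*\Xi_m$. For $j\ge m$, the difference $\Xi_j\Xi_j^*-\Xi'_j\Xi_j'^*$ does not depend on $j$. Weyl's inequality gives $\|\lambda(j)-\lambda'(j)\|_\infty\le r_0/2$ for all $j$.

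Hence $|X_s-X'_s|\le2\sqrt s$ on that event, and $K=K_0+2$ works. ∎

## 4. Disjoint geodesics

### 4.1 A deterministic inequality

Let $Z(i,j)$ be the sum of $e^{\beta\cdot\text{weight}}$ over paths from $(i,1)$ to $(j,n)$. By the Lindström–Gessel–Viennot lemma, the minors of $Z$ are the corresponding sums over disjoint paths. In particular they are nonnegative. Write $Z_2(i,i';j,j')$ for the $2\times2$ minors, where $i<i'$ and $j<j'$. Letting $\beta\to\infty$ in the definition of $Z_2$ gives
$$F(i,j)+F(i',j')=\max\{F_2(i,i';j,j'),\ F(i,j')+F(i',j)\}. \tag{4}$$

The quantity
$$\frac{Z_2(1,2;j,j')}{Z(1,j)Z(1,j')}=\frac{Z(2,j')}{Z(1,j')}-\frac{Z(2,j)}{Z(1,j)}$$
is additive over adjacent intervals $[j,j']$. For the interval $[l-1,l]$, its exponential rate as $\beta\to\infty$ is $-T(l)$. Hence
$$F_2(1,2;j,j')=F(1,j)+F(1,j')-\min_{j<l\le j'}T(l),\qquad 1\le j<j'. \tag{5}$$

Let $T'$ be the analogue of $T$ after rotating the rectangle $[1,m]\times[1,n]$ by $180^\circ$.

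**Lemma 7.** Let $1<i\le j<m$. If $F(1,j)+F(i,m)>F(1,m)+F(i,j)$, then
$$\min_{j<l\le m}T(l)+\min_{m-i+1<l\le m}T'(l)\le\Delta(m).$$

*Proof.* By Sylvester's determinant identity,
$$Z_2(1,2;j,m)\,Z_2(1,i;m-1,m)-Z_2(1,2;m-1,m)\,Z_2(1,i;j,m)$$
equals $Z(1,m)$ times the minor with rows $1,2,i$ and columns $j,m-1,m$. It is therefore nonnegative. Letting $\beta\to\infty$ gives the two-path quadrangle inequality (compare [DZ])
$$F_2(1,i;j,m)+S_2(m)\le F_2(1,2;j,m)+F_2(1,i;m-1,m).$$
By (4) and the hypothesis, the first term equals $F(1,j)+F(i,m)$. Also $S_2(m)=2F(1,m)-\Delta(m)$. Substitute (5) and its rotated version on the right. ∎

### 4.2 The main estimate

We now use coordinates relative to the diagonal:
$$H(x,y)=F(1+x,\,n+y)-\gamma(n-x)-\gamma(n+y).$$
For integer intervals put
$$\mu([u,u'],[v',v])=H(u,v')+H(u',v)-H(u,v)-H(u',v').$$
This is nonnegative by (4), and it is additive in each interval.

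For integers $1\le a,b\le n/10$, let $I=[-a,a]$, $J=[-b,b]$, $\mu=\mu(I,J)$, and
$$\Omega=\max\Big\{a^{-1/2}\max_{y\in J}\operatorname{osc}_I H(\cdot,y),\ \ b^{-1/2}\max_{x\in I}\operatorname{osc}_J H(x,\cdot)\Big\},$$
where osc denotes maximum minus minimum.

**Proposition 8.** There is an absolute $C_0$ such that, with $p=p_n(a,b)$,
$$\mathbb P\big(\mu>0,\ (\Omega-C_0p)_+\ge K\big)\le Ce^{-cK}p\qquad\text{for all }K\ge0.$$

*Proof.* By rotation symmetry assume $a\ge b$. For $x\in I$, consider the rectangle $[1+x,n+b]\times[1,n]$, of width $m=n+b-x$. It gives two arrays with law (F1). One comes from moving its right side. The other comes from moving its left side and rotating. They have the same gap $\Delta_x$ at time $m$.

Denote their oscillations by $X_s(x)$ and $X_s'(x)$, and set
$$Y_x=1+b^{-1/2}\big(X_{2b}(x)+X'_{2b}(x)\big)+a^{-1/2}X'_{2a}(x).$$
Lemma 4(a) and Proposition 6 give
$$\mathbb P(\Delta_x\le r,\ Y_x\ge U)\le Ce^{-cU}r^3/n. \tag{6}$$

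Split $I$ into at most $3a/b$ consecutive blocks $[x,x']$ of length at most $b$. Call a block *charged* if $\mu([x,x'],J)>0$. We have the identity
$$\Delta(m)-T(l)=[2\bar S_1(m)-\bar S_1(l)-\bar S_1(l-1)]-[\bar S_2(m)-\bar S_2(l)]+\gamma(l)-\gamma(l-1).$$
For a charged block, Lemma 7 thus gives $\Delta_x\le3X_{2b}(x)+3X'_{2b}(x)+C$. Also $\Delta_{x'}\le\Delta_x+3X'_{2b}(x)$. Hence
$$\max(\Delta_x,\Delta_{x'})\le C\sqrt b\,Y_x\qquad\text{for each charged block }[x,x']. \tag{7}$$

On $I\times J$ we have $\gamma(n+y-x)-\gamma(n-x)-\gamma(n+y)+\gamma(n)=O(ab/n)$, and $ab/n\le p\sqrt b$. So for every $x\in I$,
$$\operatorname{osc}_JH(x,\cdot)\le\sqrt b\,(Y_x+Cp),\qquad \operatorname{osc}_IH(\cdot,b)\le\sqrt a\,(Y_x+Cp). \tag{8}$$

Suppose $\mu>0$. Let $u$ be the left endpoint of the first charged block, and $u'$ the right endpoint of the last. Put $Y=\max(Y_u,Y_{u'})$. By (8),
$$\mu=\mu([u,u'],J)\le2\sqrt b\,(Y+Cp).$$
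Changing $x$ within $I$ changes any increment of $H(x,\cdot)$ on $J$ by at most $\mu$. The same holds with the variables exchanged. Together with (8), this gives $\Omega\le3Y+C_0p$.

On the event in the proposition, some charged block therefore has an endpoint with $Y$-value at least $K/3$. Let $x$ be the endpoint of that block with the larger $Y$-value. By (7),
$$Y_x\ge\max(1,K/3)\quad\text{and}\quad \Delta_x\le C\sqrt b\,Y_x.$$
For fixed $x$, summing (6) over dyadic ranges of $Y_x$ bounds the probability of this by $Ce^{-cK}b^{3/2}/n$. There are at most $Ca/b$ endpoints. ∎

Since $\mu\le2\sqrt{a\wedge b}\,\Omega$, we obtain
$$\mathbb P(\mu>0)\le Cp,\qquad\text{and}\qquad \mathbb E\mu^2\le C(a\wedge b)\,p\quad\text{if }p\le1. \tag{9}$$

### 4.3 Lower bounds

**Lemma 9.** Let $n/2\le m\le 2n$ and $\mu_0=F(1,m-1)+F(2,m)-F(1,m)-F(2,m-1)$. With probability at least $c/n$, we have $\mu_0\ge1$ and the geodesics from $(1,1)$ and $(2,1)$ to $(m,n)$ have different last steps.

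*Proof.* Taking $j=1$ in (5) gives $F(1,j')-F(2,j')=\min_{2\le l\le j'}T(l)$. Hence
$$\mu_0=\Big(\min_{2\le l<m}T(l)-T(m)\Big)_+.$$

In (F1) with $M=m$, add $3$ to $\lambda_1(1),\dots,\lambda_1(m)$ and to $\lambda_2(m)$. This translation preserves interlacing and multiplies the density by at least $e^{-6}$. On the image of $\{\Delta(m)\le1\}$, we have $T(l)\ge3$ for $l<m$. Both $T(m)$ and $\lambda_1(m)-\lambda_1(m-1)$ are at most $1$ there. By Lemma 4(a),
$$\mathbb P\big(\mu_0\ge2,\ F(1,m)-F(1,m-1)\le1\big)\ge c/n.$$

Let $\xi_i=G((i,1),(m,n-1))-F(i,m-1)$ for $i=1,2$. Then $F(i,m)-F(i,m-1)=\omega_{(m,n)}+(\xi_i)_+$, so $\mu_0=(\xi_2)_+-(\xi_1)_+$. The event above implies $\xi_1<1$ and $\xi_2\ge2$ a.s.

Now add $1$ to $\omega_{(m-1,n)}$. This multiplies the density of the weights by $e^{-1}$ and lowers both $\xi_i$ by $1$. Thus $\mathbb P(\xi_1<0,\ \xi_2\ge1)\ge c/n$, which is the claim. ∎

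**Proof of Theorem 2(ii) and Theorem 3.** Take $n=N+1$ and translate by $(1,1)$. For Theorem 2(ii) take $b=w$.

Decreasing $a$ or $b$ by one changes $p$ by a factor of at most $2$. Both $\{\mu>0\}$ and the event in (ii) are monotone in $a$ and $b$. So for the lower bounds we may assume $p\le1$.

Let $\mathcal N$ count the unit cells of $I\times J$ for which the translated event of Lemma 9 occurs. Then $\mathcal N\le\mu$ and
$$\mathbb E\mathcal N\ge cab/n\ge c\sqrt{a\wedge b}\;p.$$
By (9) and Cauchy–Schwarz, $\mathbb P(\mathcal N>0)\ge cp$. This proves (ii).

The two geodesics in Theorem 3 are a.s. disjoint exactly when $\mu>0$. Indeed, if they meet, exchanging their tails gives $\mu\le0$. If $\mu=0$, exchange the tails of the two geodesics with crossed endpoints. This produces intersecting optimal paths, and by uniqueness they are the two geodesics in question. With (9), the first assertion of Theorem 3 follows.

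For a small constant $\eta$, (9) gives $\mathbb E[\mu;\ \mu<\eta\sqrt{a\wedge b}]\le\frac12\mathbb E\mu$. Cauchy–Schwarz then gives
$$\mathbb P\big(\mu\ge\eta\sqrt{a\wedge b}\big)\ge cp\qquad (p\le 1).$$
By [DV2], $F(1+x,n+y)$ converges in law to the Airy sheet after subtracting an affine function and rescaling space by a multiple of $n^{2/3}$ and height by a multiple of $n^{1/3}$. The portmanteau theorem transfers the upper bound for the open event $\{\mu>0\}$ and the lower bound for the closed event above. Monotonicity in $a,b$ covers the remaining range. ∎

## 5. Proof of Theorem 2(i)

Write $p=p_N(a,b)$. We will fix a small absolute constant $\kappa\le1/10$, and then a small absolute constant $p_0$. We may assume $p\le p_0$, so that $a,b\le p_0N$.

Let $N_1=\lfloor\min(a^{3/2},N/3)\rfloor$. The *strip* consists of rows $N_1+1,\dots,N-\ell$. It has $n\in[N/6,N]$ rows. Define $H$ in this strip, after translating along the diagonal. Let $\mathcal O$ be the σ-field generated by all weights, boundary weights included, other than the $\omega_z$ in the strip.

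Put $z_x=(N_1+1+x,N_1)$. For sources $\sigma$ and targets $q\in B$, define the $\mathcal O$-measurable functions
$$f_\sigma(x)=G_\sigma(z_x)+\gamma(n-x),\qquad g_q(y)=G\big((N-\ell+y,\,N-\ell+1),q\big)+\gamma(n+y).$$

The *crossing pair* of $\pi_{\sigma,q}$ is $(x,y)$, where $x$ and $y$ are the values of $d$ at its first and last vertices in the strip. Let Loc be the event that all the geodesics $\pi_{\sigma,q}$ stay in $\{|d|\le\kappa n\}$. On Loc,
$$G_\sigma(q)=\max_{|x|,|y|\le\kappa n}\,[f_\sigma(x)+H(x,y)+g_q(y)], \tag{10}$$
and the crossing pair is the unique maximiser.

### 5.1 Macroscopic localisation

We claim that, if $p_0$ is small in terms of $\kappa$,
$$\mathbb P(\mathrm{Loc}^c)\le Ce^{-cN^{1/3}}. \tag{11}$$
By (F4), (2), (F6) and union bounds, the following statements hold outside an event of this probability.

First, for all $z\le z'$ in $[-2N,2N]^2$,
$$G(z,z')\le2\langle z'-z\rangle-c\,(d(z')-d(z))^2/N+N^{3/4}.$$

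Second, put $k_\sigma=2\langle\sigma\rangle$ for point sources and $k_\sigma=0$ otherwise. For all $\sigma$, all $q\in B$, and all $z\le q$ reachable from $\sigma$,
$$G_\sigma(z)\le2\langle z\rangle-k_\sigma+3a+N^{3/4},\qquad G_\sigma(q)\ge2\langle q\rangle-k_\sigma-C(a+b)-N^{3/4}.$$
For $\sigma=h$ we used $h(k)\le3a$ for $|k|\le2N$, and $G_h(q)\ge G((1,1),q)$.

Let $z$ be a vertex of $\pi_{\sigma,q}$ that is not on the boundary of the source. Then $G_\sigma(q)\le G_\sigma(z)+G(z,q)$, so
$$(d(z)-d(q))^2\le CN(a+b+N^{3/4}).$$
For small $p_0$ this gives $|d(z)|\le\kappa n-1$. At boundary vertices, $|d|$ exceeds its value at the first bulk vertex by at most $1$. This proves (11).

### 5.2 The boundary data are confining

**Lemma 10.** For an integer $L\ge1$ let $\phi(t)=G((1,1),(L+t,L))-G((1,1),(L,L))-2t$. Let $s\ge L^{2/3}$. Outside probability $Ce^{-cs/L^{2/3}}$,
$$\phi(t)\le-\tfrac1{12}\min(t^2/L,|t|)\qquad\text{for all }|t|\ge s.$$

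*Proof.* Only $t>-L$ matters. Use the notation of Section 2 with $L$ rows. We have $(\sqrt{L+t}-\sqrt L)^2\ge\frac16\min(t^2/L,|t|)$. So it suffices to bound $\bar S_1(L+t)-\bar S_1(L)$ by $\frac1{12}\min(t^2/L,|t|)$.

For $s\le|t|\le L/8$, apply Proposition 6 with $r=\infty$ on dyadic ranges of $|t|$. The total failure probability is at most $Ce^{-cs^{3/2}/L}$.

For $|t|\ge s'=\max(s,L/8)$, it suffices that $\bar S_1(L+t)\le|t|/200$ and $\bar S_1(L)\ge-s'/200$. By (F4), the first fails with probability at most $e^{-c|t|}$ for each $t$. By (2), the second fails with probability at most $Ce^{-cs'/L^{1/3}}$.

If $L$ is too small for (2) and Proposition 6 to apply, we may assume $s\ge800L$. Then the first range is empty, and $\bar S_1(L)\ge-4L$ suffices. ∎

Let $\mathrm{Bad}_A(t)$ be the event that, for some source $\sigma$ and some $t<|x|\le\kappa n$,
$$f_\sigma(x)>\max_{|x'|\le t}f_\sigma(x')-\tfrac1{200}\min(t^2a^{-3/2},\,t).$$
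Define $\mathrm{Bad}_B(t)$ in the same way, with $g_q$ and $b$ in place of $f_\sigma$ and $a$.

**Lemma 11.** For $t\ge b$, we have $\mathbb P(\mathrm{Bad}_B(t))\le Ce^{-ct/b}$. For $t\ge a$, we have $\mathbb P(\mathrm{Bad}_A(t))\le Ce^{-ct/a}$ if there are only point sources, and $\mathbb P(\mathrm{Bad}_A(t))\le C(a/t)^3$ in general.

*Proof. Point sources.* We may assume $t\ge10a$. Let $L=\lceil3a^{3/2}\rceil$, $x'=\lfloor t/2\rfloor$ and $o'=z_{x'}-(L-1,L-1)$. The geodesic from $o'$ to $z_{x'}$ spans all rows of $A$. By (F5), it stays to the right of $A$ outside probability $Ce^{-ct/a}$.

In that case it meets the geodesic from any $\sigma\in A$ to any $z_x$ with $x>t$. Exchanging tails gives
$$G(\sigma,z_x)-G(\sigma,z_{x'})\le G(o',z_x)-G(o',z_{x'}).$$
The function $\gamma(n-x)+2x$ is concave with its maximum at $0$. Lemma 10 with $s=t/2$ therefore gives, outside probability $Ce^{-ct/a}$,
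$$f_\sigma(x)-f_\sigma(x')\le-\tfrac1{12}\min\big(t^2/(4L),\,t/2\big)\le-\tfrac1{200}\min(t^2a^{-3/2},t).$$
For $x<-t$ use $x'=-\lfloor t/2\rfloor$. Nothing needs proving when $f_\sigma(x)=-\infty$. The claim for $B$ follows by rotation, since $\ell\le b^{3/2}$.

*The sources $\star$ and $h$.* Here $a\ge N^{2/3}$. Also $\gamma(n-x)-\gamma(n)+2x\le-x^2/(5N)$ for $|x|\le\kappa n$. So it suffices to show that, outside probability $CN^2/t^3$,
$$G_\sigma(z_x)-G_\sigma(z_0)-2x\le x^2/(10N)\qquad\text{for }t<|x|\le\kappa n. \tag{12}$$
For $\sigma=\star$, the left side is a centred random walk by (F6). Kolmogorov's inequality on dyadic ranges gives (12).

For $\sigma=h$, let $\epsilon$ be a small absolute constant. We may assume $a/\epsilon\le t\le N$. Put $\theta=\epsilon t/N$ and $u=\theta t$. Then $h(k)\le u+\theta|k|$ for all $k$.

By Kolmogorov's inequality on dyadic ranges, a centred walk with bounded step variance stays within $\pm(u+\theta|k|)$ outside probability $C/(\theta u)=CN^2/(\epsilon^2t^3)$. Let $h^\pm$ be stationary initial conditions with $\rho=\frac12\pm\theta$. Each of the following then holds outside probability $C_\epsilon N^2/t^3$.

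- $h\le\max(h^+,h^-)+2u$. This holds because the drift of $h^+$ is at least $8\theta$ and that of $h^-$ is at most $-8\theta$.
- $G_{h^\pm}(z_0)\le4N_1+Cu$. By (F6), the mean is at most $4N_1+C\theta^2N+4$ and the variance is at most $Ct$.
- $G_{h^\pm}(z_x)-G_{h^\pm}(z_0)\le2x+u+C\theta|x|$ for all $|x|\le\kappa n$, by (F6).
- $G_h(z_0)\ge G((1,1),(N_1,N_1))\ge4N_1-u$, by (2).

The constants $C$ in these four inequalities do not depend on $\epsilon$. For $|x|>t$, the left side of (12) is then at most $C\theta|x|\le C\epsilon x^2/N$. Choosing $\epsilon$ small proves (12). ∎

### 5.3 Summing over scales

Let $a_k=\min(2^ka,\lfloor\kappa n\rfloor)$ and $b_k=\min(2^kb,\lfloor\kappa n\rfloor)$. Let $I_k,J_k,\mu_k,\Omega_k$ be the objects of Section 4.2 for $(a_k,b_k)$. On Loc, let $k_*\ge0$ be the least $k$ such that all crossing pairs lie in $I_k\times J_k$. Put
$$E_k=\mathrm{Loc}\cap\{k_*=k,\ \mu_k>0\}.$$

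Suppose Loc holds and no $E_k$ occurs. Then $\mu_{k_*}=0$, so $H(x,y)=\alpha(x)+\beta(y)$ on $I_{k_*}\times J_{k_*}$ for some functions $\alpha,\beta$. By (10),
$$G_\sigma(q)=\max_{I_{k_*}}(f_\sigma+\alpha)+\max_{J_{k_*}}(\beta+g_q).$$
The second maximisation does not involve $\sigma$, and its maximiser determines the geodesic above the strip. Both conclusions of (i) follow. It remains to bound $\sum_k\mathbb P(E_k)$.

Let $\mathrm{Bad}_0=\emptyset$, and $\mathrm{Bad}_k=\mathrm{Bad}_A(2^{k-1}a)\cup\mathrm{Bad}_B(2^{k-1}b)$ for $k\ge1$. We claim that
$$\mathbb P(E_k\mid\mathcal O)\le C\,2^{3k/2}p\,\big(\mathbf 1_{\mathrm{Bad}_k}+e^{-c2^{k/2}}\big). \tag{13}$$
Note that
$$p_n(a_k,b_k)\le\min\big\{6\cdot2^{3k/2}p,\ 2\kappa\sqrt{a_k},\ 2\kappa\sqrt{b_k}\big\}. \tag{14}$$
The strip is independent of $\mathcal O$. So (9) gives (13) for $k=0$ and on $\mathrm{Bad}_k$.

Now let $k\ge1$ and suppose $E_k\setminus\mathrm{Bad}_k$ occurs. Some crossing pair $(x,y)\in I_k\times J_k$ lies outside $I_{k-1}\times J_{k-1}$. Say $|y|>b_{k-1}$; the other case is symmetric. Then $t:=b_{k-1}$ equals $2^{k-1}b$. There is a $y'$ with $|y'|\le t$ and
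$$g_q(y')\ge g_q(y)+\tfrac1{200}\min(t^2b^{-3/2},t).$$
Since $(x,y)$ maximises (10), we have $H(x,y)-H(x,y')\ge\frac1{200}\min(t^2b^{-3/2},t)$. As $t\le b_k\le2t$, this gives
$$\Omega_k\ge c\min\big(2^{3k/2},\sqrt{b_k}\big)\ge c\,2^{k/2}.$$

Choose $\kappa$ and then $p_0$ small. By (14), $C_0\,p_n(a_k,b_k)\le\Omega_k/2$ on this event. Proposition 8 with $K=c2^{k/2}$ proves (13).

By (13) and Lemma 11,
$$\sum_k\mathbb P(E_k)\le Cp\sum_k2^{3k/2}\big(2^{-3k}+e^{-c2^{k/2}}\big)\le Cp.$$
Since $p\ge1/N$, (11) gives $\mathbb P(\mathrm{Loc}^c)\le Cp$. This proves (i). ∎

## 6. Proof of Theorem 2(iii)

Take $w=1$. Then $b=\lceil\ell^{2/3}\rceil\le a$ and $p\asymp a\ell^{1/3}/N$. By decreasing first $\ell$ and then $a$, we may assume $p\le p_0$. Use the construction of Section 5 with point sources only.

Let $\sigma^\pm=(\pm a,0)$. Let $Q^\pm$ be the weight that $\pi_{\sigma^\pm,q}$ collects in the top $\ell$ rows, and put $D=Q^--Q^+$.

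Multiply the weights in row $i$ by $t_i$. By (F2), $\mathbb EG(\sigma^\pm,q)$ is symmetric in $t_0,\dots,t_N$. By uniqueness of the geodesic and dominated convergence, its $t_i$-derivative at $(1,\dots,1)$ is the expected weight collected in row $i$. So all rows contribute equally in expectation, and
$$\mathbb ED=\frac{\ell}{N+1}\,\mathbb E\big[G(\sigma^-,q)-G(\sigma^+,q)\big]\ge\frac{2a\ell}{N+1}\ge c\,bp. \tag{15}$$

On Loc, $D$ vanishes unless some $E_k$ occurs. On $E_k$ we have $|D|\le V_k$, where $V_k$ is the oscillation of the finite values of
$$y\mapsto G\big((N-\ell+y,N-\ell+1),q\big),\qquad y\in J_k.$$

The variable $V_k$ is $\mathcal O$-measurable, and $\mathbb EV_k^4\le Cb_k^4$. If $\ell$ is large and $b_k\le\ell/4$, this follows from Proposition 6 with $\ell$ rows and $r=\infty$. Otherwise $\ell\le Cb_k$, and it follows from (F4).

By (13), the exponential bounds of Lemma 11 and Hölder's inequality,
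$$\mathbb E\big[|D|^j;E_k\big]\le C\,b^jp\,e^{-c2^{k/2}},\qquad j=1,2. \tag{16}$$
Also $\mathbb E[|D|;\mathrm{Loc}^c]\le CNe^{-cN^{1/3}}$ by (11) and (F4). This is negligible compared with $bp\ge1/N$.

By (15) and (16), there is an absolute $k_0$ such that $E=\bigcup_{k\le k_0}E_k$ satisfies
$$\mathbb E[|D|;E]\ge c\,bp,\qquad \mathbb E[D^2;E]\le Cb^2p.$$
Cauchy–Schwarz gives $\mathbb P(E\cap\{D\ne0\})\ge cp$.

On this event the two geodesics enter row $N-\ell+1$ at different vertices. Both have first coordinate at least $N-\ell-2^{k_0}b\ge N-C\ell$. The left one lies on exactly one of the two geodesics. ∎

## 7. Proof of Theorem 1

Let $W=\delta N^{2/3}\ge4$.

**(a)** We may assume $\tau\le1/10$. Apply Theorem 2(i) with
$$N'=N+\lceil W\rceil,\qquad w=\lceil W\rceil,\qquad \ell=\lceil2\tau N+3W\rceil,\qquad a=\lceil2RN^{2/3}\rceil.$$
Then $\mathcal R^R\subset A$ and $\mathcal C^{\delta,\tau}\subset B$, and the source $\star$ is allowed.

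If $z\le q\in\mathcal C^{\delta,\tau}$ and $\langle z\rangle\ge2(1-\tau)N$, then $z_2\ge N-2\tau N-W/2>N'-\ell$. So geodesics that coincide above row $N'-\ell$ do not disagree. Finally, $b\le Ca$ and $\sqrt b\le CN^{1/3}(\delta^{1/2}+\tau^{1/3})$. Hence $p_{N'}(a,b)\le CR(\delta^{1/2}+\tau^{1/3})$.

**(c)** Condition on $h$, and compare its geodesics with those from the origin. Use the same parameters, but with $a=\lceil4\Lambda(h)N^{2/3}\rceil$. This gives the bound $C\Lambda(h)(\delta^{1/2}+\tau^{1/3})$. If $a>N'/20$ the bound is trivial, because then $\Lambda(h)\delta^{1/2}\ge c$. Do the same for $h'$ and take expectations.

**(b)** If two point-to-point geodesics to $q$ disagree, then at least one of them disagrees with $\pi_{\star,q}$. As sources use the horizontal segment of half-length $a=\lfloor RN^{2/3}\rfloor$ centred at $(\lfloor N/8\rfloor,\lfloor N/8\rfloor)$. It lies in $\mathcal R^R$.

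First let $w=\lfloor W/2\rfloor$, and take the targets $(N-w+y,N-w)$ with $|y|\le w$. Since $3w+1\le2W\le2\tau N$, they lie in $\mathcal C^{\delta,\tau}$, and their predecessors satisfy $\langle z\rangle\ge2(1-\tau)N$. Theorem 2(ii), translated along the diagonal, gives
$$P_N(R,\delta,\tau)\ge c\min\{1,R\delta^{1/2}\}.$$

Next take the target $(N,N)$ and $\ell=\lfloor\tau N/C'\rfloor$, with $C'$ a large absolute constant. If $\ell\ge1$, the vertex provided by Theorem 2(iii) satisfies $\langle z\rangle\ge2(1-\tau)N$. Therefore
$$P_N(R,\delta,\tau)\ge c\min\{1,R\tau^{1/3}\}.$$
If $\ell=0$, then $\tau^{1/3}\le CN^{-1/3}\le C\delta^{1/2}$, and the first bound suffices. Together these prove (b). ∎
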